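\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,array}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\cS}{\mathscr{S}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zt}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\Sf}{\mathfrak{S}_4}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
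\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Soergel bimodules in types $H_3$ and $H_4$]
{Simple transitive $2$-representations of Soergel bimodules in types $H_3$ and $H_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple transitive $2$-representations of Soergel bimodules in Coxeter types $H_3$ and $H_4$. There are $7$ and $22$ equivalence classes, respectively, which completes the classification for all irreducible finite Coxeter groups. The main step identifies an exotic asymptotic category of type $H_4$ with an equivariantization of a fusion category whose fusion ring is a Hecke algebra of type $A_3$.
\end{abstract}

\subjclass[2020]{Primary: 18N10, 18M20; Secondary: 18N25, 20C08}
\keywords{$2$-representations, Soergel bimodules, asymptotic Hecke categories, module categories, Fibonacci category}

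\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Soergel bimodules of a finite Coxeter group $W$ form a $2$-category $\cS$ which categorifies the Hecke algebra of $W$. The categorical counterparts of the simple modules are the simple transitive $2$-representations of $\cS$. Each of them has an apex, which is a two-sided Kazhdan--Lusztig cell $\cJ$. Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang \cite{MMMTZ} proved that those with apex $\cJ$ correspond to the indecomposable module categories over Lusztig's asymptotic category $\cA_\cH$, a fusion category attached to any diagonal $\cH$-cell $\cH\subseteq\cJ$. They deduced that there are finitely many equivalence classes, and listed them in every irreducible finite type except $H_3$ and $H_4$.

The main obstacle in the two remaining types is the \emph{middle cell} $\cJ_6$ of $H_4$. Its diagonal $\cH$-cells have $14$, $18$ or $24$ elements. Alvis \cite{Al} computed the corresponding fusion rings, but the fusion categories have not been identified. Rogel and Thiel \cite{RT} studied the centers of the asymptotic categories of the smaller cells. Elias, Rogel and Tubbenhauer \cite{ERT} developed methods to compute categorical dimensions, and announced an identification of $\cA_\cH$ for all cells except $\cJ_6$ and three cells of large $\ba$-value in $H_4$. The recent paper \cite{MMV}, which extends the general theory towards infinite Coxeter groups, still records the classification in types $H_3$ and $H_4$ as incomplete.

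In this paper we finish the classification. Our main result, Theorem \ref{thm:main}, says the following.
\begin{itemize}
\item Every two-sided cell of $H_3$ or $H_4$ other than $\cJ_6$ is the apex of exactly one simple transitive $2$-representation, up to equivalence.
\item The cell $\cJ_6$ is the apex of exactly ten. Three of them are cell $2$-representations, and the other seven are constructed here.
\end{itemize}
Thus there are $7$ equivalence classes in type $H_3$ and $22$ in type $H_4$.

The proof rests on a description of the asymptotic category. Let $\varphi$ be the golden ratio. We show that there is a fusion category $\cF$, unique up to Galois conjugation, with simple objects $\tau_w$ for $w$ in the symmetric group $\Sf$, and with fusion rules
\begin{equation}\label{eq:hecke}
\tau_{s}\tau_w=\begin{cases}\tau_{sw}&\text{if }sw>w,\\ \tau_{sw}+\tau_w&\text{if }sw<w,\end{cases}
\end{equation}
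for every simple reflection $s$. This ring is the Hecke algebra of $\Sf$ at $q=\varphi^2$, in its standard basis. For a diagonal $\cH$-cell $\cH\subset\cJ_6$ with $24$ elements we obtain
\[
\cA_\cH\simeq\cF^{\Zt},
\]
where $\Zt$ acts by the diagram automorphism, see Proposition \ref{prop:G}. The category $\cF$ has a presentation by three Fibonacci objects, braid isomorphisms and one Zamolodchikov relation, see Theorem \ref{thm:presentation}.

The presentation turns a module category over $\cF$ into an edge-colored graph on a sphere, together with a solution of a system of equations on each face and one global equation. Only ten graphs are possible. Six of them are induced from parabolic subcategories, and one comes from the cells of $H_4$. For the last three we solve the global equation explicitly. One has no solution, and each of the other two has two solutions, labeled by the primitive sixth roots of unity. For the small cells, the only issue is an associator on $\Zt$, which we determine from the action of the longest element on the coinvariant algebra.

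Several ingredients have predecessors. Composites of two Fibonacci categories were studied by Izumi, Morrison and Penneys \cite{IMP} and by Liu \cite{Liu}, and the rank two case of our presentation is a version of theirs. Hecke rings in the standard basis also appear in the work of He and Liu \cite{HL} on such composites. Grossman \cite{Gr} classified module categories over closely related categories of index $3+\sqrt5$. The shape of the presentation follows the Soergel calculus of Elias and Williamson \cite{EW2}. Describing module categories by weights on graphs goes back to Ocneanu, see \cite{GMPPS} for a modern account. The result on associators is the analog of Ostrik's theorem \cite{Os} on the exceptional cells of $E_7$ and $E_8$. It overlaps with the results announced in \cite{ERT} for the cells of $\ba$-value $3$.

The only computer calculations we rely on are the published data recalled in Subsection \ref{ss:cells}. The remaining calculations involve matrices of size at most five. We do not decide which Galois conjugate of $\cF$ belongs to a given reflection representation, as this does not affect the classification. We also do not address Lusztig's conjecture on the $S$-matrix of the center, for which see \cite{RT}.

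\section{Recollections}

\subsection{Categorical conventions}

We work over $\C$ and refer to \cite{EGNO} for fusion categories. Module categories are semisimple, and their \emph{rank} is the number of isomorphism classes of simple objects. We write tensor products of objects by juxtaposition, identify objects with their classes in the Grothendieck group when convenient, and put $\langle X,Y\rangle=\dim\Hom(X,Y)$. Throughout,
\[
\varphi=\tfrac{1+\sqrt5}{2},\qquad \kappa=\varphi^{-1},\qquad r=\sqrt{\kappa},\qquad
F=\begin{pmatrix}\kappa&r\\ r&-\kappa\end{pmatrix}.
\]
Thus $\kappa^2+\kappa=1$ and $F^2=1$.

There are two fusion categories with simple objects $\one,\tau$ and $\tau^2=\one+\tau$, and they are Galois conjugate. The unitary one is generated by $\tau$ and an isomorphism $J\colon\tau\tau\to\one\oplus\tau$, with the following relation.
\begin{enumerate}
\item[(F)] The two decompositions of $\tau\tau\tau$ obtained from $J$ agree on the summand $\one$ and differ by $F$ on the summand $\tau\oplus\tau$.
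\end{enumerate}
Such a $J$ is unique up to an automorphism of $\tau$.

\begin{lemma}\label{lem:fib}
If $\tau^2=\one+\tau$, then every module category over the category generated by $\tau$ is a direct sum of regular ones.
\end{lemma}

\begin{proof}
The object $\tau$ acts by a symmetric matrix $M$ over $\Z_{\geq0}$ with $M^2=1+M$. The diagonal entries of this equation show that the simple objects come in pairs $x,y$ with $\tau x=y$ and $\tau y=x+y$. The internal endomorphism algebra of $x$ is $\one$.
\end{proof}

\subsection{Soergel bimodules and asymptotic categories}

We use the setting and notation of \cite{MMMTZ}. In particular, $\cS$ is the $2$-category of Soergel bimodules over the coinvariant algebra $\mathsf{C}$ of $W$, and $\rB_w$ is the self-dual indecomposable bimodule of $w\in W$. A diagonal $\cH$-cell is a set $\cH=\cL\cap\cL^{-1}$, where $\cL$ is a left cell. It determines a subquotient $\cS_\cH$ of $\cS$ and a pivotal fusion category $\cA_\cH$, whose fusion ring is the asymptotic Hecke algebra $\mathsf{A}_\cH$. The unit of $\mathsf{A}_\cH$ corresponds to the Duflo involution $d\in\cH$.

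\begin{theorem}[{\cite[Theorem 7.1 and Subsection 7.4]{MMMTZ}}]\label{thm:reduction}
Let $\cH$ be a diagonal $\cH$-cell in a two-sided cell $\cJ$. The following are in bijection, up to equivalence: the simple transitive $2$-representations of $\cS$ with apex $\cJ$, those of $\cS_\cH$ with apex $\cH$, and the indecomposable module categories over $\cA_\cH$. This holds both with and without gradings, and the second bijection preserves ranks.
\end{theorem}

These bijections come from biequivalences. The categories $\cA_\cH$ for $\cH\subseteq\cJ$ are the diagonal components of an indecomposable multifusion category. Hence they are Morita equivalent, and each left cell $\cL'\subseteq\cJ$ gives an indecomposable $\cA_\cH$-module category of rank $\#(\cL^{-1}\cap\cL')$.

\subsection{The cells in types $H_3$ and $H_4$}\label{ss:cells}

The following data can be found in \cite[Section 8]{MMMTZ} and \cite{Al}. For $\cJ\neq\cJ_6$, the ring $\mathsf{A}_\cH$ is $\Z$, the Fibonacci ring, or $\Z[\Zt]$. The last case occurs for three cells. Writing $a=\ba(\cJ)$ and $a'=\ba(w_0\cJ)$, where $w_0$ is the longest element, they have
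\begin{equation}\label{eq:exceptional}
(\ell(w_0),a,a')=(15,3,3),\quad(60,3,18),\quad(60,18,3).
\end{equation}
If $\cL\subset\cJ_6$ and $\#\cH=24$, then $\#(\cL^{-1}\cap\cL')$ takes the values $14$, $18$ and $24$ as $\cL'$ runs through the left cells in $\cJ_6$.

\begin{proposition}[{\cite[Section 6]{Al}}]\label{prop:alvis}
Let $\cH\subset\cJ_6$ have $24$ elements. Number the basis $t_1,\dots,t_{24}$ of $\mathsf{A}_\cH$ as in \cite{Al}, so that $t_2$ is the unit.
\begin{enumerate}[label=(\roman*)]
\item We have $t_1^2=t_2+t_1$ and $t_1t_{23}=t_{23}t_1=t_{24}$.
\item The elements $t_2,t_8,t_{17},t_{22},t_{23}$, in this order, span a copy of the fusion ring of the even part of $SU(2)_8$.
\item We have $t_{17}t_1=t_{14}$, $t_1t_{17}=t_{15}$, $t_1t_{17}t_1=t_{11}$ and $t_{17}t_1t_{17}=t_9+t_{11}$.
\item No proper based subring contains both $t_1$ and $t_{17}$.
\item The Frobenius--Perron dimension of $\mathsf{A}_\cH$ is $2\sum_{w\in\Sf}\varphi^{2\ell(w)}=120\varphi^6$.
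\end{enumerate}
\end{proposition}

\begin{proof}
We indicate how to read this off. Alvis lists the based subrings, the characteristic polynomials of all $t_k$, and the matrices of left multiplication by $t_4$ and $t_8$. This gives (ii), (iv) and the first equation in (i). It also shows that $t_8$ is not a zero divisor, and that $t_1,t_2,t_{23},t_{24}$ span a based subring. The other products follow from $t_{17}=t_8^2-t_8-t_2$ and the entries
\begin{gather*}
t_8t_1=t_4,\qquad t_8t_4=t_1+t_4+t_{14},\qquad t_8t_{10}=t_9+t_{10}+t_{11}+t_{15},\\
t_4t_{17}=t_{10}=t_8t_{15},\qquad t_4t_{14}=t_9+t_{10}=t_8t_{11},\qquad t_4t_{23}=t_{21}=t_8t_{24}.
\end{gather*}
The dimensions of the basis elements are $\varphi^k$ for $k=0,1,2,3,3,4,5,6$, each twice, and $2\varphi^k$ for $k=1,2,2,3,3,4,4,5$. This gives (v).
\end{proof}

\section{The small cells}\label{s:small}

In this section $\cJ$ is one of the three cells in \eqref{eq:exceptional}, and $\cH=\{d,x\}$. Both $d$ and $x$ are involutions. We write $\mathsf{C}_a$ for the part of $\mathsf{C}$ of polynomial degree $a$, which has degree $2a$ in $\cS$.

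\subsection{Loop operators}

The Soergel calculus \cite{EW2} makes $\cS$ pivotal. For a $1$-morphism $\mathrm{F}$ and $f\in\mathsf{C}=\mathrm{End}(\one)$, let $\rc_{\mathrm{F}}(f)\in\mathsf{C}$ be the closed $\mathrm{F}$-loop around $f$. The operator $\rc_{\mathrm F}$ is additive and multiplicative in $\mathrm{F}$, does not see grading shifts, and satisfies $\rc_{\rB_s}(f)=f-s(f)$. By the categorification theorem \cite{EW1}, the operator $\rc_u:=\rc_{\rB_u}$ is therefore the action of
\[
c_u^\dagger=\sum_{y\in W}(-1)^{\ell(y)}P_{y,u}(1)\,y\in\C W.
\]

We need two facts, which follow from Soergel's hom formula and \cite[Chapters 14 and 15]{Lu1}. A nonzero map $\one\to\rB_z$ or $\rB_z\to\one$ has degree at least $\ba(z)$. Equality is possible only for Duflo involutions $z$, and then the map is unique up to a scalar. In particular,
\begin{equation}\label{eq:vanish}
\text{an endomorphism of $\one$ of degree $2a$ factoring through $\rB_z$ is zero if $\ba(z)>a$.}
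\end{equation}

\begin{lemma}\label{lem:symmetric}
Let $u$ be an involution, and let $\cup_u\colon\one\to\rB_u\rB_u$ and $\cap_u\colon\rB_u\rB_u\to\one$ form a self-adjunction of degree zero. Then $\rc_u(f)=\cap_u\circ(1\otimes f\otimes1)\circ\cup_u$.
\end{lemma}

\begin{proof}
The form $\cap_u$ is unique up to a scalar, and we have to show that it is symmetric for the pivotal structure. If $u$ is the longest element of a parabolic subgroup, then $\rB_u$ is a Frobenius algebra up to a shift. Its Nakayama automorphism is an algebra automorphism of degree zero, so it is a scalar and hence the identity. Otherwise there is a simple reflection $s$ with $\ell(sus)=\ell(u)-2$, see \cite[Section 3.2]{GP}. By induction, $\rB_s\rB_{sus}\rB_s$ has a nondegenerate symmetric form. Since $\rB_u$ is a self-adjoint summand of multiplicity one, the restriction of this form to $\rB_u$ is nondegenerate.
\end{proof}

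\begin{lemma}\label{lem:sign}
For a suitable choice of $\cH\subset\cJ$ we have $\rc_x\neq\rc_d$ on $\mathsf{C}_a$.
\end{lemma}

\begin{proof}
By \eqref{eq:vanish}, the ideal $\mathsf{I}\subset\C W$ spanned by the $c_z^\dagger$ with $\ba(z)>a$ annihilates $\mathsf{C}_a$. The special representation $E$ of $\cJ$ occurs in $\mathsf{C}_a$, see \cite[Section 6.5]{GP}. Choose a left cell $\cL\subset\cJ$ whose cell module contains $E$. This module is the left ideal of the semisimple algebra $\C W/\mathsf{I}$ spanned by the $c_u^\dagger$ with $u\in\cL$. It is generated by $c_d^\dagger$. Indeed, $c_d^\dagger$ generates it over the asymptotic Hecke algebra, and $\C W$ acts through Lusztig's isomorphism onto that algebra \cite[18.10 and 20.1]{Lu1}. Hence $c_d^\dagger E\neq0$, and so $\rc_d\neq0$ on $\mathsf{C}_a$.

By a theorem of Mathas \cite{Ma}, in the form of \cite[2.3, 2.4 and 2.6]{Lu2}, we have
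\[
w_0c_d^\dagger\equiv(-1)^{\ell(w_0)+a'}c_{d^*}^\dagger\pmod{\mathsf{I}}
\]
for an element $d^*$ in the left cell of $d$ and the right cell of $w_0dw_0$. Here $w_0$ is central and acts on $\mathsf{C}_a$ by $(-1)^a$. So $d^*\in\cH$, and $\rc_{d^*}=-\rc_d$ on $\mathsf{C}_a$ because $\ell(w_0)+a+a'$ is odd by \eqref{eq:exceptional}. Thus $d^*=x$ and $\rc_x=-\rc_d\neq\rc_d$.
\end{proof}

\subsection{The associator}

\begin{proposition}\label{prop:twisted}
The category $\cA_\cH$ is the category of $\Zt$-graded vector spaces with the nontrivial associator. Its only indecomposable module category is the regular one.
\end{proposition}

\begin{proof}
The untwisted category has two indecomposable module categories and the twisted one has only the regular one. By Morita invariance we may take $\cH$ as in Lemma \ref{lem:sign}, and it suffices to exclude a module category of rank one.

Fix nonzero maps $\iota\colon\one\to\rB_d$ and $\epsilon\colon\rB_d\to\one$ of degree $a$, and let $u\in\cH$. The summands of $\rB_u\rB_u$ are copies of $\rB_z$, shifted by at most $\ba(z)$, with $z\in\cH$ or $\ba(z)>a$. Modulo maps factoring through the latter summands, we therefore have
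\[
\cup_u=i_u\circ\iota,\qquad\cap_u=\epsilon\circ p_u,
\]
where $i_u\colon\rB_d\to\rB_u\rB_u$ and $p_u\colon\rB_u\rB_u\to\rB_d$ have degree $-a$. For $f\in\mathsf{C}_a$, the endomorphism $p_u\circ(1\otimes f\otimes1)\circ i_u$ of $\rB_d$ has degree zero, so it is a scalar $\mu_u(f)$. Lemma \ref{lem:symmetric} and \eqref{eq:vanish} give $\rc_u(f)=\mu_u(f)\,\epsilon\circ\iota$.

Suppose that $\cA_\cH$ has a module category of rank one, and let $\mathbf{M}$ be the corresponding graded $2$-representation of $\cS_\cH$. By \cite[Subsections 5.1 and 5.3]{MMMTZ}, its underlying algebra $\mathsf{B}$ is a positively graded Frobenius algebra of graded length $2a$ with $\mathsf{B}_0=\C$. Moreover, $\rB_d$ and $\rB_x$ both act as the same shift $\mathrm{P}$ of the bimodule $\mathsf{B}\otimes\mathsf{B}$. The degree zero endomorphisms of $\mathrm{P}$ are scalars, so
\[
\mathbf{M}(\cup_x)=\lambda\,\mathbf{M}(\cup_d),\qquad\mathbf{M}(\cap_x)=\lambda^{-1}\mathbf{M}(\cap_d)
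\]
for some $\lambda\in\C^\times$. The spaces of maps $\mathrm{P}\to\mathrm{PP}$ and $\mathrm{PP}\to\mathrm{P}$ of degree $-a$ are one-dimensional, and the cups and caps are nonzero. Hence $\mathbf{M}(i_x)=\lambda\mathbf{M}(i_d)$ and $\mathbf{M}(p_x)=\lambda^{-1}\mathbf{M}(p_d)$. It follows that $\mu_x=\mu_d$, so $\rc_x=\rc_d$ on $\mathsf{C}_a$. This contradicts Lemma \ref{lem:sign}.
\end{proof}

\section{The middle cell and the Hecke ring of type $A_3$}\label{s:F}

From now on $\cE=\cA_\cH$, where $\cH\subset\cJ_6$ has $24$ elements. We call the indices $1,2,3$ of the simple reflections of $\Sf$ \emph{colors}, and write $\tau_i$ for $\tau_{s_i}$.

\subsection{Three Fibonacci objects}

\begin{proposition}\label{prop:G}
There is a fusion category $\cF$ with the fusion rules \eqref{eq:hecke} and an action of $\Zt$ exchanging $\tau_1$ and $\tau_3$, such that $\cE\simeq\cF^{\Zt}$. The category $\cE$ is Morita equivalent to $\cG=\cF\rtimes\Zt$.
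\end{proposition}

\begin{proof}
Let $\cE_2\subset\cE$ be the subcategory given by Proposition \ref{prop:alvis}(ii). By \cite[Theorem A.3]{EO}, it is a Galois conjugate of the even part of $SU(2)_8$. Hence $t_{23}$ generates a Tannakian subcategory of $\cE_2$, and $A=t_2\oplus t_{23}$ is an algebra. The de-equivariantization of $\cE_2$ is the even part of $D_6$, see \cite{KO}. Its simple objects are $\one,\tau_1,\tau_3$ and $\tau_1\tau_3=\tau_3\tau_1$, where $\tau_i^2=\one+\tau_i$. The group $\Zt$ exchanges $\tau_1$ and $\tau_3$, and $t_{17}$ becomes $\tau_1+\tau_3$.

Let $\cG$ be the category of $A$-bimodules in $\cE$, and put $\Phi(X)=AXA$. The bimodules in $\cE_2$ form the crossed product of the even part of $D_6$ with $\Zt$, see \cite{Ni}. So $\cG$ contains $\tau_1,\tau_3$ and an invertible object $\theta$ of order two with trivial associator, and
\[
\theta\tau_1=\tau_3\theta,\qquad\Phi(t_2)=\one+\theta,\qquad\Phi(t_{17})=(\one+\theta)(\tau_1+\tau_3).
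\]
By Proposition \ref{prop:alvis}(i), $\Phi(t_1)$ is the sum of two distinct simple objects of dimension $\varphi$. Together with $\one$ and $\theta$ they are the simple objects of a fusion subcategory. If $\alpha$ is one of them, then $\alpha\alpha^*=\one+\tau_2$ for a self-dual $\tau_2$ of dimension $\varphi$, and the other one is $\theta\alpha=\alpha\theta$. Hence
\[
\tau_2^2=\one+\tau_2,\qquad\theta\tau_2=\tau_2\theta,\qquad\Phi(t_1)=(\one+\theta)\tau_2.
\]
As $t_{23}$ commutes with $t_1$ and $t_{17}$, the map $\Phi/2$ is multiplicative on words in $t_1$ and $t_{17}$.

We now prove the braid relations, abbreviating $\tau_i\tau_j\cdots$ to $\tau_{ij\cdots}$. For $i\neq j$, the object $\tau_{ij}$ is simple by Frobenius reciprocity. If $\tau_{12}=\tau_{21}$, then also $\tau_{32}=\tau_{23}$, so $\Phi(t_{14})=\Phi(t_{15})$. This is false, since the underlying objects of $\cE$ are $4t_{14}$ and $4t_{15}$. Therefore, for $|i-j|=1$,
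\[
\langle\tau_{iji},\tau_{iji}\rangle=\langle\tau_j+\tau_{ij},\tau_j+\tau_{ji}\rangle=1.
\]
By Proposition \ref{prop:alvis}(iii), $\tau_{212}$ is a summand of $\theta^e\tau_{i2j}$ for some $e\in\{0,1\}$ and $i,j\in\{1,3\}$. The dimensions agree, so $\tau_{212}=\tau_kY$ for some $k\in\{1,3\}$ and some object $Y$. Then $\tau_k\tau_{212}$ contains $\tau_{212}$, so $\tau_k$ occurs in
\[
\tau_{212}\tau_{212}=\one+\tau_2+\tau_{212}+\tau_{21212}.
\]
It can only occur in the last term, which gives $\tau_{2k2}=\tau_{121}$.

Suppose that $k=3$. Conjugating by $\theta$ gives $\tau_{212}=\tau_{323}$. Then $\tau_{23}$ occurs in $\tau_{2322}=\tau_{1212}=\tau_{1323}=\tau_{3123}$. But
\[
\langle\tau_{3123},\tau_{23}\rangle=\langle\tau_{123},\tau_{323}\rangle=\langle\tau_{12},\tau_{32}+\tau_{323}\rangle=0.
\]
So $k=1$. We obtain $\tau_{212}=\tau_{121}$ and, by conjugation, $\tau_{232}=\tau_{323}$.

Thus there are objects $\tau_w$ satisfying \eqref{eq:hecke}. By Proposition \ref{prop:alvis}(iv), $\cG$ is generated by $\theta$ and the $\tau_i$. The element $R=\sum_w\varphi^{\ell(w)}\tau_w(\one+\theta)$ satisfies $\tau_iR=\varphi R$ and $\theta R=R$, so it is a multiple of the regular element of $\cG$. By Proposition \ref{prop:alvis}(v), it equals the regular element. In particular, $\one$ occurs in $\tau_w\theta^e$ only if $w=1$ and $e=0$. In the Hecke ring, the coefficient of the unit in $\tau_{w^{-1}}\tau_{w'}$ is $\delta_{w,w'}$. Hence the $48$ objects $\tau_w\theta^e$ are simple and pairwise distinct.

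The $\tau_w$ span the required subcategory $\cF$, and $\cG=\cF\rtimes\Zt$. Finally, $\cE$ is the category of bimodules over $\Phi(t_2)=\one\oplus\theta$ in $\cG$, which is $\cF^{\Zt}$ by \cite{Ni}.
\end{proof}

\subsection{Slides}\label{ss:slides}

For the rest of this section, $\cF$ is any fusion category with the fusion rules \eqref{eq:hecke}. For a set $I$ of colors, let $\cF_I$ be the subcategory generated by the $\tau_i$ with $i\in I$.

Suppose that $s_iw=ws_k>w$. Then $\tau_w$ and $\tau_{s_iw}$ span a bimodule category over $\cF_{\{i\}}$ and $\cF_{\{k\}}$ which is free on $\tau_w$ on both sides. It gives a tensor equivalence $\cF_{\{i\}}\simeq\cF_{\{k\}}$. So the three Fibonacci subcategories are equivalent. After twisting by an automorphism of $\C$, which does not affect the classification of module categories, we may fix isomorphisms $J_i\colon\tau_i\tau_i\to\one\oplus\tau_i$ satisfying (F).

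A \emph{slide of type $(i,k)$} on an object $G$ is an isomorphism $\beta\colon\tau_iG\to G\tau_k$ with
\begin{equation}\label{eq:slide}
(1\otimes J_k)(\beta\otimes1)(1\otimes\beta)=(1\oplus\beta)(J_i\otimes1).
\end{equation}
Slides can be transported along isomorphisms. Slides of types $(i,k)$ on $G$ and $(k,l)$ on $G'$ compose to a slide of type $(i,l)$ on $GG'$.

\begin{lemma}\label{lem:unique-slide}
If $s_iw=ws_k>w$, then $\tau_w$ has a unique slide of type $(i,k)$.
\end{lemma}

\begin{proof}
The tensor equivalence above can be normalized to send $J_i$ to $J_k$, and then it gives a slide. Two slides differ by a nonzero scalar $c$, and \eqref{eq:slide} gives $c^2=c$.
\end{proof}

In particular, we obtain canonical isomorphisms
\[
U_{ij}\colon\tau_i(\tau_j\tau_i)\to(\tau_j\tau_i)\tau_j\quad(|i-j|=1),\qquad
U_{ij}\colon\tau_i\tau_j\to\tau_j\tau_i\quad(|i-j|=2),
\]
which are slides on $\tau_j\tau_i$ and $\tau_j$, respectively.

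We will compute in module categories using paths. By Lemma \ref{lem:fib}, each color $i$ divides the simple objects into pairs $x,y$ with $\tau_ix=y$ and $\tau_iy=x+y$. We call such a pair an \emph{$i$-edge} $x\to y$, and say that $x$ is \emph{$i$-lower} and $y$ is \emph{$i$-upper}. The space $\Hom(n,\tau_{i_1}\cdots\tau_{i_k}m)$ has a basis of paths $(n=m_0,m_1,\dots,m_k=m)$ in which $m_{l-1}$ is a summand of $\tau_{i_l}m_l$. We normalize these bases so that $J_i$ acts on an $i$-edge by
\begin{equation}\label{eq:J}
\begin{gathered}
(x,y,x)\mapsto(x),\qquad(x,y,y)\mapsto(x,y),\qquad(y,y,x)\mapsto(y,x),\\
(y,x,y)\mapsto\kappa(y)+r(y,y),\qquad(y,y,y)\mapsto r(y)-\kappa(y,y).
\end{gathered}
\end{equation}
The remaining freedom is to multiply $(x,y)$ by a scalar and $(y,x)$ by its inverse, for each edge. We call this a \emph{gauge transformation}.

Slides on endofunctors $G$ are defined by the same equation, and are the same as module functor structures. Write $\beta^m$ for the component of $\beta$ at $m$, and $\beta^m_n$ for its matrix on paths from $n$ to $m$. Since the regular module category is free, we have the following.

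\begin{lemma}\label{lem:free}
Any family of isomorphisms $\beta^m\colon\tau_iGm\to G\tau_km$, indexed by the $k$-lower objects $m$, extends uniquely to a slide.\qed
\end{lemma}

The extension is computed from \eqref{eq:slide}. For a $k$-edge $m\to m^+$ and an $i$-edge $x\to y$, formula \eqref{eq:J} gives the following two rules.
\begin{enumerate}
\item[(R1)] If $Gm$ contains $x$ once and does not contain $y$, then $\beta^{m^+}_x=1/\beta^m_y$ and $\beta^{m^+}_y=1$.
\item[(R2)] If $Gm$ contains $y$ once and does not contain $x$, then $\beta^{m^+}_x=\beta^m_x/\beta^m_y$ and
\[
\beta^{m^+}_y=\diag(1,\beta^m_y)\,F\,\diag(\beta^m_x,\beta^m_y)^{-1}.
\]
The first column belongs to the path whose second vertex is $x$, and the first row to the path whose penultimate vertex is $m$.
\end{enumerate}

\begin{lemma}\label{lem:inverse}
We have $U_{ji}=U_{ij}^{-1}$.
\end{lemma}

\begin{proof}
Put $U=U_{ij}$, $U'=U_{ji}$, $s=s_i$ and $t=s_j$. Then $U'U$ is a scalar $\lambda$. We compute in the regular module category, writing $w$ for $\tau_w$.

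If $|i-j|=2$, then (R1) at $m=t$ gives $U^{st}_{st}=1$. By symmetry $(U')^{st}_{st}=1$, so $\lambda=1$.

Let $|i-j|=1$ and $w=sts$. For $U'$ at $m=t$ we have $Gm=s+st$, so (R1) gives $(U')^{st}_{ts}=(U')^{st}_{w}=1$. For $U$ at $m=st$ we have $Gm=\one+t+w$. Thus (R1) gives $U^w_{st}=1$, and (R2) gives $U^w_{ts}=U^{st}_{ts}/U^{st}_w=\lambda/\lambda=1$. By symmetry $(U')^w_{st}=1$, so again $\lambda=1$.
\end{proof}

\subsection{A presentation}

Put $V=U_{13}$, $z=\tau_2\tau_1\tau_3\tau_2$ and $v=1\otimes V\otimes1\colon z\to\tau_2\tau_3\tau_1\tau_2$. Define slides $\beta_1\colon\tau_1z\to z\tau_3$ and $\beta_3\colon\tau_3z\to z\tau_1$ by
\begin{align*}
\beta_1&=(1\otimes1\otimes U_{23})(U_{12}\otimes1\otimes1),\\
\beta_3&=(v^{-1}\otimes1)(1\otimes1\otimes U_{21})(U_{32}\otimes1\otimes1)(1\otimes v).
\end{align*}
The \emph{Zamolodchikov relation} is the equality of maps $\tau_1\tau_3z\to z\tau_1\tau_3$
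\begin{equation}\tag{Z}\label{eq:Z}
(1\otimes V^{-1})(\beta_1\otimes1)(1\otimes\beta_3)=(\beta_3\otimes1)(1\otimes\beta_1)(V\otimes1).
\end{equation}
After composing with $\beta_3^{-1}\otimes1$, both sides are slides of type $(1,3)$ on $\tau_3z$. This has two consequences. By Lemma \ref{lem:unique-slide}, relation \eqref{eq:Z} holds in $\cF$. By Lemma \ref{lem:free}, for endofunctors satisfying the other relations it suffices to check \eqref{eq:Z} at the $3$-lower objects.

\begin{theorem}\label{thm:presentation}
As an additive $\C$-linear monoidal category, $\cF_I$ is generated by the objects $\tau_i$ and the isomorphisms $J_i$ and $U_{ij}=U_{ji}^{-1}$, for distinct $i,j\in I$. The defining relations are \textup{(F)}, equation \eqref{eq:slide} for each $U_{ij}$ and, if $I=\{1,2,3\}$, relation \eqref{eq:Z}. In particular, the fusion rules \eqref{eq:hecke} determine $\cF$ up to Galois conjugation.
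\end{theorem}

\begin{proof}
Let $\tilde\cF$ be the category with this presentation. It has an essentially surjective functor to $\cF_I$. The cycles of braid moves between reduced words in $\Sf$ are generated by squares of disjoint moves and the Zamolodchikov cycle, see \cite[Section 4]{EW2}. The latter is \eqref{eq:Z}. So the $U_{ij}$ canonically identify all reduced words for $w$ with a single object $\tau_w$ of $\tilde\cF$.

We identify $\tau_i\tau_w$ with $\tau_{s_iw}$ if $s_iw>w$, and otherwise with $\tau_{s_iw}\oplus\tau_w$ by means of $J_i$. Working from right to left, this decomposes every word into a sum of objects $\tau_w$. Call a morphism \emph{scalar} if its matrix entries for these decompositions are multiples of identities, with zero entries between different $\tau_w$. Scalar morphisms are closed under sums, composition, inverses and $1\otimes-$.

It suffices to show that all morphisms are scalar. For this we only need to treat $J_i\otimes1_{\tau_w}$ and $U_{ij}\otimes1_{\tau_w}$. The first is scalar by definition if $s_iw>w$, and by (F) otherwise. For the second we use induction on $\ell(w)$. If neither $s_i$ nor $s_j$ is a left descent of $w$, it is a braid move between reduced words. Otherwise $w=s_kw'>w'$ with $k\in\{i,j\}$. One of $U_{ij}$ and $U_{ij}^{-1}$ is a slide $\beta$ of some type $(l,k)$, and \eqref{eq:slide} gives
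\[
\beta\otimes1_{\tau_k}=(1\otimes J_k)^{-1}(1\oplus\beta)(J_l\otimes1)(1\otimes\beta)^{-1}.
\]
After tensoring with $\tau_{w'}$, every factor on the right is scalar by induction.
\end{proof}

By Lemma \ref{lem:unique-slide}, conjugation by the object $\theta\in\cG$ acts on this presentation by exchanging the colors $1$ and $3$.

\section{The graph of a module category}\label{s:graphs}

Let $\cN$ be an indecomposable module category over $\cF$. Its simple objects and its edges of the three colors form a connected graph $\Gamma$. Frobenius--Perron dimensions are multiplied by $\varphi$ along each arrow, so there is a \emph{height} function which increases by one along each arrow. We write $im$ for the other end of the $i$-edge at $m$. An \emph{$\{i,j\}$-face} is a connected component of the subgraph of $i$-edges and $j$-edges.

\subsection{Faces}

\begin{lemma}\label{lem:faces}
A $\{1,3\}$-face is a digon or a square. For $|i-j|=1$, an $\{i,j\}$-face is a digon, a zigzag or a hexagon. Here:
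\begin{itemize}
\item a \emph{digon} consists of two edges $x\to y$;
\item a \emph{square} or \emph{hexagon} is the graph of the regular $\cF_{\{i,j\}}$-module category;
\item a \emph{zigzag} has $i$-edges $x\to y$, $x'\to y'$ and $j$-edges $x\to y'$, $x'\to y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be a lowest vertex of the face. Put $y=\tau_ix$ and $y'=\tau_jx$. If $y=y'$ we have a digon, so assume $y\neq y'$.

For $|i-j|=2$ we have $\tau_jy=\tau_iy'$. The right side does not contain $y$, so $y$ is $j$-lower. Likewise $y'$ is $i$-lower, and we have a square.

For $|i-j|=1$ we have $\tau_i\tau_jy=\tau_j\tau_iy'$. Suppose that there is a $j$-edge $x'\to y$. Then the left side is $x+y+\tau_ix'$. Since it contains $x$, there is an $i$-edge $x''\to y'$, and the right side is $x+y'+\tau_jx''$. Hence $\tau_ix'=y'$, and we have a zigzag. By symmetry, we may now assume that $w=\tau_jy$ and $w'=\tau_iy'$ are simple. They satisfy $\tau_iw=\tau_jw'$. If this object is not simple, comparing heights gives $w=w'$ and then $y=y'$. So it is simple, and we have a hexagon.
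\end{proof}

Attach a disc to each face. Every edge lies in two faces, so we obtain a closed connected surface. It is orientable because $\Gamma$ is bipartite. Each vertex contributes at least $1-\frac32+\frac16+\frac16+\frac14>0$ to the Euler characteristic. So \emph{the surface is a sphere}.

By Theorem \ref{thm:presentation}, a module structure consists of a solution $U_{ij}$ of the two slide equations on each face, subject to \eqref{eq:Z}. The \emph{holonomy} of a gauge transformation around a face is the product of its scalars along the boundary. For a matrix $K$, we write $K_{[ab\cdots]}$ for the operator which acts by $K$ on the coordinates $a,b,\dots$ and fixes the others.

\begin{proposition}\label{prop:face-solutions}
On each face the solutions form a nonempty set, on which the holonomy acts freely and transitively. In particular, each shape of face carries a unique $\cF_{\{i,j\}}$-module category.
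\end{proposition}

\begin{proof}
We parametrize the solutions by one nonzero matrix entry whose two paths together go once around the face. A gauge transformation multiplies such an entry by the holonomy. By Lemma \ref{lem:free}, the slide equations for $U=U_{ij}$ and $U^{-1}$ say that the two resulting formulas for $U$ at upper vertices hold.

\emph{Squares and hexagons.} The regular module category gives a solution. Any solution is determined by the scalar $U^x$ at the lowest vertex $x$.

\emph{The $\{1,3\}$-digon.} Put $V^x_x=k$ and $V^x_y=\eta$. Applying (R2) to $V$ and to $V^{-1}$ gives
\[
V^y_y=\diag(1,\eta)F\diag(k,\eta)^{-1}=\diag(k,\eta)^{-1}F\diag(1,\eta).
\]
This holds if and only if $k=\eta^2$. The solutions are therefore
\begin{equation}\label{eq:V}
V^x_x=\eta^2,\qquad V^x_y=V^y_x=\eta,\qquad V^y_y=D(\eta):=\begin{pmatrix}\kappa\eta^{-2}&r\eta^{-1}\\ r\eta^{-1}&-\kappa\end{pmatrix},
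\end{equation}
with parameter $\eta\in\C^\times$. Inverting $V$ replaces $\eta$ by $\eta^{-1}$, and $D(1)=F$.

\emph{The zigzag.} Put $(a,b,c)=(U^x_x,U^x_y,U^x_{y'})$ and $(a',b',c')=(U^{x'}_{x'},U^{x'}_{y'},U^{x'}_y)$. Rules (R1) and (R2) for $U$ at $x'$ give
\begin{equation}\label{eq:zig1}
U^y_x=1/c',\quad U^y_y=1,\quad U^y_{x'}=a'/b',\quad
U^y_{y'}=\begin{pmatrix}\kappa/a'&r/b'\\ rb'/a'&-\kappa\end{pmatrix}.
\end{equation}
The columns are indexed by $(y',x',y,y)$, $(y',y',x,y)$ and the rows by $(y',y',x',y)$, $(y',x,y,y)$. The same rules for $U^{-1}$ at $x$ say that the inverses of these four matrices are
\[
c/a,\qquad1,\qquad b,\qquad\begin{pmatrix}-\kappa&ra/c\\ rc&\kappa a\end{pmatrix}.
\]
This is equivalent to
\begin{equation}\label{eq:zig2}
(a,b,c)=(-1,-c,c),\qquad(a',b',c')=(-1,c,-c).
\end{equation}
Exchanging primed and unprimed vertices preserves \eqref{eq:zig2} and replaces $c$ by $-c$. So the equations at $y'$ hold as well, and $U^{y'}$ is obtained from \eqref{eq:zig1} by this exchange. The parameter is $c\in\C^\times$.

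\emph{The digon with $|i-j|=1$.} Put $U^x_x=c$ and $U^x_y=K=\left(\begin{smallmatrix}p&q\\ u&w\end{smallmatrix}\right)$. Order paths by their interior vertices, with $x$ before $y$. Equation \eqref{eq:slide} gives
\[
U^y_x=\diag(1,c)K^{-1},\qquad U^y_y=K_{[13]}\Pi(c\oplus K)^{-1},\qquad
\Pi=\begin{pmatrix}0&1&0\\ \kappa&0&r\\ r&0&-\kappa\end{pmatrix}.
\]
The same formulas hold for $U^{-1}$, with $c^{-1}$ and $K^{-1}$. They are compatible if and only if $K$ commutes with $\diag(1,c)$ and $\Pi(c\oplus K)K_{[13]}\Pi=K_{[13]}(c\oplus K)$. Comparing entries, the last equation amounts to
\[
u=q,\qquad qw=\kappa rcp,\qquad p=cp,\qquad\kappa(1+c)q=-rw^2.
\]
If $c\neq1$, then $K$ is diagonal and $p=0$, which is impossible. So $c=1$, $u=q=-w^2/(2r)$ and $p=-w^3/(2\kappa^2)$. The parameter is $w\in\C^\times$.
\end{proof}

For the last digon we will use $w=\sqrt2\kappa$. Then $U=U^{-1}$ as matrices, $U^x_x=1$, $U^x_y=U^y_x=K$ and $U^y_y=L$, where
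\begin{equation}\label{eq:KL}
K=\kappa\begin{pmatrix}-\sqrt2&-r\\-r&\sqrt2\end{pmatrix},\qquad
L=\kappa\begin{pmatrix}-\kappa&1&\sqrt2r\\1&-\kappa&\sqrt2r\\ \sqrt2r&\sqrt2r&-\kappa^2\end{pmatrix}.
\end{equation}

Since $\Gamma$ lies on a sphere, we obtain the following.

\begin{corollary}\label{cor:gauge}
A gauge transformation can bring the solutions on all faces but one into any prescribed form. The parameter on the last face is then a complete invariant under gauge transformations. A module autoequivalence of $\cN$ which fixes a simple object is isomorphic to the identity.
\end{corollary}

\begin{proof}
The holonomies around the coherently oriented faces are arbitrary, except that their product is one. This proves the first two claims. An autoequivalence which fixes one vertex fixes all of them, so it is a gauge transformation preserving every $U_{ij}$. Its holonomies are trivial, so it is a coboundary, which is an isomorphism with the identity.
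\end{proof}

\subsection{The ten graphs}

An $I$-face $O$ gives a module category over $\cF_I$, which we can induce to $\cF$. The simple objects of the induced category are the $\tau_um$, where $m\in O$ and $u$ runs through the minimal representatives of the left cosets of the parabolic subgroup. We obtain six module categories, with the rank as subscript:
\begin{itemize}
\item the regular module category $\cN_{24}$;
\item $\cN_{12}$, induced from the $\{1,3\}$-digon;
\item $\cN_{16}$ and $\cN_8$, induced from the $\{1,2\}$-zigzag and the $\{1,2\}$-digon;
\item $\cN'_{16}$ and $\cN'_8$, obtained from these by exchanging the colors $1$ and $3$.
\end{itemize}
They are distinguished by their ranks and the faces at their lowest vertices.

Conversely, suppose that $\Gamma$ has an $I$-face $O$ such that all these $\tau_um$ are simple. Let $x$ be a lowest vertex of $O$. For $u\neq1$ the vertex $\tau_um$ is higher than $x$. So the internal endomorphism algebra of $x$ lies in $\cF_I$, and $\cN$ is induced from $O$.

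We need four more graphs. The graph $\Gamma_{10}$ has the edges
\[
\begin{array}{clllll}
\text{color }1:&x\to y,&x'\to y',&o\to a,&b\to p,&c\to d,\\
\text{color }2:&x\to y',&x'\to y,&a\to b,&o\to c,&d\to p,\\
\text{color }3:&x\to b,&a\to y',&o\to x',&y\to p,&c\to d.
\end{array}
\]
The \emph{folded} graphs $\Gamma_6$, $\Gamma_4$ and $\Gamma_2$ are obtained from the $\{1,2\}$-hexagon, zigzag and digon by adding a $3$-edge parallel to each $1$-edge.

\begin{proposition}\label{prop:graphs}
Either $\cN$ is one of the six module categories above, or $\Gamma$ is one of $\Gamma_{10}$, $\Gamma_6$, $\Gamma_4$ and $\Gamma_2$.
\end{proposition}

\begin{proof}
The \emph{$j$-type} of an edge $x\to y$ is the pair of signs recording whether $x$ and $y$ are $j$-lower $(+)$ or $j$-upper $(-)$. By Lemma \ref{lem:faces}, the $j$-type of an $i$-edge determines its position in its $\{i,j\}$-face:
\[
\begin{array}{c|c|c|c|c}
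&++&-+&--&+-\\ \hline
|i-j|=2&\text{square, bottom}&\text{impossible}&\text{square, top}&\text{digon}\\
|i-j|=1&\text{hexagon, bottom}&\text{hexagon, middle}&\text{hexagon, top}&\text{zigzag or digon}
\end{array}
\]

\emph{Step 1.} Let $O$ be a $\{1,2\}$-face whose vertices are all $3$-lower. Its $2$-edges are bottom edges of hexagons. So every $3m$ with $m\in O$ is $2$-lower, and $m\mapsto23m$ sends $2$-edges to $3$-edges. Its $1$-edges are bottom edges of squares, so $m\mapsto3m$ sends them to $1$-edges. These are then bottom edges of hexagons, so every $23m$ is $1$-lower. It follows that $\cN$ is induced from $O$. It also follows that $m\mapsto123m$ sends $O$ to a $\{2,3\}$-face of the same shape whose vertices are all $1$-upper.

The last statement uses only the table, so it remains true with all arrows reversed. Thus, if all vertices of $O$ are $3$-upper, there is a $\{2,3\}$-face of the same shape whose vertices are all $1$-lower, and $\cN$ is induced from that face.

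\emph{Step 2.} Suppose that some $\{1,2\}$-face or $\{2,3\}$-face $O$ is not a hexagon. By symmetry we may assume that it is a $\{1,2\}$-face. By Step 1, we may assume that its vertices are neither all $3$-lower nor all $3$-upper. If $O$ is a digon, then $\Gamma=\Gamma_2$. So let $O$ be a zigzag, labeled as in Lemma \ref{lem:faces} with $i=1$.

Suppose that one of its $1$-edges, say $x\to y$, is parallel to a $3$-edge. If $x'$ is $3$-lower, the $2$-edge $x'\to y$ has $3$-type $+-$. Otherwise $y'$ is $3$-upper, and the $2$-edge $x\to y'$ has $3$-type $+-$. In both cases the $\{2,3\}$-face through $x$ and $y$ is a zigzag. This forces a $3$-edge $x'\to y'$, so $\Gamma=\Gamma_4$.

In the remaining case we may assume that $x,y$ are $3$-lower and $x',y'$ are $3$-upper. We get squares $x,y,b,p$ and $o,x',a,y'$, where $b=3x$, $p=3y$, $a=3y'$ and $o=3x'$. The $2$-edge $x\to y'$ has $3$-type $+-$. Also $b\neq y'$, because $b$ is $1$-lower. So this edge lies in a $\{2,3\}$-zigzag, and there is a $2$-edge $a\to b$. Now $x'\to y$ is a middle edge of a $\{2,3\}$-hexagon, and $a\to b$ is a middle edge of a $\{1,2\}$-hexagon. Both hexagons have bottom $o$ and top $p$. Hence $c=2o$ and $d=2p$ are joined by a $1$-edge and a $3$-edge. The ten vertices are distinguished by their heights and signs, so $\Gamma=\Gamma_{10}$.

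\emph{Step 3.} Suppose that all $\{1,2\}$-faces and $\{2,3\}$-faces are hexagons. Then no $2$-edge has $3$-type $+-$.

Assume first that some $\{1,3\}$-digon $x\to y$ has $2$-type $-+$. Put $e=2x$ and $f=2y$. The two hexagons through this digon have middle $2$-edges $1e\to1f$ and $3e\to3f$. If these coincide, then $\Gamma=\Gamma_6$. If not, $e$ is the bottom and $f$ is the top of a square. Then $1e\to1f$ has $3$-type $+-$, a contradiction.

Now assume that there is no such digon, and let $x$ be a lowest vertex of $\Gamma$. The vertex $2x$ is $3$-lower. The $1$-edge $2x\to12x$ is a middle edge, so it is not in a digon, and $12x$ is $3$-lower. Then so is $212x=121x$, and hence so is $21x$. If $1x$ is $3$-lower too, Step 1 shows that $\cN$ is induced from a hexagon, so $\cN=\cN_{24}$.

Otherwise $x\to y=1x$ is a $\{1,3\}$-digon. We have just seen that $2x$ and $2y$ are bottoms of squares, and that the $2$-edge $12x\to12y$ has $3$-type $++$. So $312x$ and $312y$ are $2$-lower. Therefore $\tau_ux$ and $\tau_uy$ are simple for all six minimal coset representatives $u$, and $\cN=\cN_{12}$.
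\end{proof}

\section{Solving the Zamolodchikov relation}\label{s:zam}

\subsection{The graph with ten vertices}

\begin{proposition}\label{prop:ten}
At most one module category $\cN_{10}$ has the graph $\Gamma_{10}$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:gauge}, we may fix the solutions on all faces except the digon $c\to d$. Let $\eta$ be its parameter. Evaluate \eqref{eq:Z} at the vertex $o$, where $zo=o+c+p$.

The relation contains six factors $V^{\pm1}$. Four of them are evaluated at $b$, $o$, $y$ and $x+y'$, so they do not involve $\eta$. The other two are the first factor on each side, namely $1\otimes1\otimes v$ and $V\otimes1$. On the summand $\tau_1\tau_3p$ of $\tau_1\tau_3zo$, the former contributes the scalar $\eta$ by \eqref{eq:V}, and the latter does not involve $\eta$. So \eqref{eq:Z} implies $\eta Y_1=Y_2$ for nonzero maps $Y_1,Y_2$ which are independent of $\eta$. This determines $\eta$.
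\end{proof}

\subsection{A criterion for folded graphs}

Let $\Gamma$ be folded, and write $\tau=\tau_1=\tau_3$ for the common endofunctor. By Corollary \ref{cor:gauge}, we may assume that $U_{32}=U_{12}$ is a fixed solution, and that all $\{1,3\}$-digons but one have parameter $1$. We denote the last parameter by $\eta$. Put $\beta=\beta_1$. Then $\beta_3=\beta\gamma$, where
\[
\gamma=\beta^{-1}(v^{-1}\otimes1)\beta(1\otimes v)\in\mathrm{Aut}(\tau z).
\]

Fix a $\tau$-edge $x_0\to y_0$ with parameter $\eta_0$. For any $\tau$-edge $x\to y$ with parameter $\eta_1$, put $A=\Hom(x,zx_0)$ and $B=\Hom(y,zx_0)$. The component of $\gamma$ at $x_0$ gives automorphisms $\gamma_x$ of $B$ and $\gamma_y$ of $A\oplus B$. Define
\[
T=\eta_1\eta_0^{-1}\gamma_x,\qquad
X=\eta_0^{-1}\gamma_y\,(\eta_1^{-1}\oplus1)=\begin{pmatrix}P&Q\\R&S\end{pmatrix}.
\]
Let $\zeta=e^{4\pi i/5}$, so that $\zeta^2+\varphi\zeta+1=0$.

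\begin{lemma}\label{lem:criterion}
Relation \eqref{eq:Z} holds at $x_0$ if and only if, for every $\tau$-edge,
\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item $X^2=1\oplus T$;
\item $(T-1)(T^2+\varphi T+1)=0$;
\item $S=T^{-1}-\kappa T$;
\item $(P-1)(P+\kappa^2)=0$.
\end{enumerate}
These conditions imply $\dim\ker(T-1)\leq\dim A$.
\end{lemma}

\begin{proof}
Rewrite the left side of \eqref{eq:Z} using \eqref{eq:slide} for $\beta$, and the right side using \eqref{eq:slide} for $\beta_3$. On $z\tau\tau x_0=zx_0\oplus zy_0$, the map $1\otimes V^{-1}$ is $\eta_0^{-2}\oplus\eta_0^{-1}$. So the relation becomes
\[
(\eta_0^{-2}\oplus\eta_0^{-1})J(1\otimes\gamma)=(1\oplus\gamma)J(1\otimes\gamma^{-1})V,
\]
where $J$ and $V$ act on the first two factors of $\tau\tau zx_0$. With $\tilde\gamma=\eta_0^{-1}\gamma$, this reads
\[
J(1\otimes\tilde\gamma)V^{-1}(1\otimes\tilde\gamma)=(1\oplus\tilde\gamma)J.
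\]
By \eqref{eq:J} and \eqref{eq:V}, its component on paths from $x$ is (Z1). The paths from $y$ span $B\oplus A\oplus B$, and there the component is
\[
(T\oplus X)\,F_{[13]}\,(T\oplus X)=F_{[13]}\,(1\oplus X)\,F_{[13]}.
\]
Written out in blocks, this equation is
\[
\begin{pmatrix}\kappa T^2&rTR&rTS\\ rQT&P^2-\kappa QR&PQ-\kappa QS\\ rST&RP-\kappa SR&RQ-\kappa S^2\end{pmatrix}
=\begin{pmatrix}\kappa^2+\kappa S&rR&r\kappa(1-S)\\ rQ&P&-\kappa Q\\ r\kappa(1-S)&-\kappa R&\kappa+\kappa^2S\end{pmatrix}.
\]
The blocks $(1,1)$, $(1,3)$ and $(3,1)$ are equivalent to (Z2) and (Z3). Assume (Z1)--(Z3). Then $X$ commutes with $1\oplus T$, so $TR=R$ and $QT=Q$. Hence $SR=\kappa^2R$ and $QS=\kappa^2Q$. Moreover, (Z1) gives
\[
QR=1-P^2,\qquad PQ=-QS,\qquad RP=-SR,\qquad RQ=T-S^2.
\]
After substituting these, block $(2,2)$ becomes (Z4) and the other blocks hold. For the last claim, note that $RQ=1-\kappa^4$ on $\ker(T-1)$.
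\end{proof}

\begin{lemma}\label{lem:unitary}
Suppose that $T$ and $X$ are unitary, and that the eigenvalues of $T$, with multiplicities, are either $1$ or $1,\zeta,\bar\zeta$. Suppose also that \textup{(Z3)} holds, $\dim A=2$, $\tr P=\kappa$ and $\det X=-1$. Then \textup{(Z1)--(Z4)} hold.
\end{lemma}

\begin{proof}
Condition (Z2) is clear. On an eigenline of $T$ with eigenvalue $\zeta^{\pm1}$, the operator $S$ is $e^{\mp3\pi i/5}$, whose square is $\zeta^{\pm1}$. Since this has modulus one, $X$ preserves these lines and their orthogonal complement $A\oplus\ker(T-1)$. On this three-dimensional space, $X$ is unitary with trace $\kappa+\kappa^2=1$ and determinant $-1$. So its characteristic polynomial is $(u-1)^2(u+1)$, and it is a reflection. This gives (Z1). It also shows that $P$ is Hermitian and has the eigenvalue $1$. The other eigenvalue is $\kappa-1=-\kappa^2$, which gives (Z4).
\end{proof}

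\subsection{The three folded graphs}

On the paths from a vertex $n$ to $x_0$, write $v_{\mathrm s}$ for the matrix of $1\otimes v$ and $v_{\mathrm t}$ for that of $v\otimes1$. Thus $\gamma_n=\beta^{-1}v_{\mathrm t}^{-1}\beta v_{\mathrm s}$. We abbreviate $D=D(\eta)$.

\begin{proposition}\label{prop:six}
No module category has the graph $\Gamma_6$.
\end{proposition}

\begin{proof}
Let the $\tau$-edges be $x_k\to y_k$ for $k=0,1,2$, and the $2$-edges be $x_0\to x_1$, $y_0\to x_2$ and $y_1\to y_2$. Put the parameter $\eta$ on $x_2\to y_2$. Then $zx_0=x_0+x_1+y_2$, and $v$ acts on it by $1$. Also $zy_0=y_0+y_1+x_2+y_2$, and $v$ acts by $\eta^2$ on $x_2$ and by $\eta$ on $y_2$. For the edge $x_2\to y_2$ we get $A=0$, $\dim B=1$ and $T=X=\eta^{-1}$. So (Z1) forces $T=1$, which contradicts the last claim of Lemma \ref{lem:criterion}.
\end{proof}

\begin{proposition}\label{prop:four}
There are exactly two module categories $\cN_4^\pm$ with the graph $\Gamma_4$. They have $\eta=e^{\pm\pi i/3}$.
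\end{proposition}

\begin{proof}
Use \eqref{eq:zig1} and \eqref{eq:zig2} with $c=1$. Put $\eta$ on the edge $x\to y$, and take $x_0=x$. The source paths of $\beta$ are $(n,m_1,m_2,m_3,y',x)$ and the target paths are $(n,m_1,m_2,m_3,y,x)$. Listing them by $m_1m_2m_3$, we find:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
n&\text{source}&\text{target}&\beta&v_{\mathrm s}&v_{\mathrm t}\\ \hline
x'&y'y'x',\ y'y'y'&yxy,\ yyy&\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)&F&D\\
y'&y'y'x',\ y'y'y'&xyy,\ y'y'x'&\diag(-1,1)&F&\diag(\eta,1)\\
x&yx'y'&y'y'x'&1&1&1\\
y&xy'x',\ xy'y',\ yx'y'&yxy,\ yyy,\ x'y'x'&\left(\begin{smallmatrix}0&\kappa&r\\1&0&0\\0&r&-\kappa\end{smallmatrix}\right)&F\oplus1&D\oplus1
\end{array}
\]

For the edge $x'\to y'$ we have $A=0$ and
\[
T=\begin{pmatrix}-\kappa-\kappa^2\eta^{-1}&r\kappa(1-\eta^{-1})\\ r\kappa(\eta-1)&-\kappa-\kappa^2\eta\end{pmatrix},\qquad
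X=S=\diag(\eta^{-2},\eta^{-1})F.
\]
Here $\det T=1$. If \eqref{eq:Z} holds, then $1$ is not an eigenvalue of $T$, so $\tr T=\zeta+\bar\zeta=-\varphi$. This is equivalent to $\eta+\eta^{-1}=1$.

Conversely, assume $\eta+\eta^{-1}=1$. Then $\tr S=-\kappa$, $\det S=1$ and $T=-\kappa S-1=S^2$. So $S$ has eigenvalues $e^{\pm3\pi i/5}$, and (Z1)--(Z4) hold for this edge. For the edge $x\to y$ we have $T=1$, $\dim A=2$ and
\[
X=\eta^{-1}\begin{pmatrix}-\kappa&r\kappa\eta&\kappa\eta\\ r\kappa\eta&\kappa+\kappa^3\eta^2&r\kappa(\kappa\eta^2-1)\\ \kappa\eta&r\kappa(\kappa\eta^2-1)&\kappa^2(1+\eta^2)\end{pmatrix}(\eta^{-1}F\oplus1).
\]
This is a product of unitary matrices. It has $S=\kappa^2$, $\tr P=2\kappa^2-\kappa^4=\kappa$ and $\det X=\eta^{-3}=-1$. By Lemma \ref{lem:unitary}, relation \eqref{eq:Z} holds at $x$.

The only nontrivial automorphism of $\Gamma_4$ exchanges primed and unprimed vertices. It replaces $c$ by $-c$ on both zigzags and moves $\eta$ to the other digon. The first change is undone by the gauge scalar $-1$ on one $2$-edge, and the second by mutually inverse scalars on the two $3$-edges. So the automorphism preserves the gauge class of each solution. Hence \eqref{eq:Z} also holds at $x'$, and the two values of $\eta$ give inequivalent module categories.
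\end{proof}

\begin{proposition}\label{prop:two}
There are exactly two module categories $\cN_2^\pm$ with the graph $\Gamma_2$. They have $\eta=e^{\pm\pi i/3}$.
\end{proposition}

\begin{proof}
Use \eqref{eq:KL}, and list the paths $(n,m_1,m_2,m_3,y,x)$ by $m_1m_2m_3$. For $n=x$ the basis is $yxy,yyx,yyy$, and $T=\gamma_x$ is computed from
\[
\beta=K_{[23]}K_{[13]},\qquad v_{\mathrm s}=\diag(\eta,1,1)D_{[23]},\qquad v_{\mathrm t}=\diag(1,\eta,1)D_{[13]}.
\]
For $n=y$ the basis is $xyx,xyy,yxy,yyx,yyy$, where the first two vectors span $A$. Here $X=\gamma_y\diag(\eta^{-2},\eta^{-2},\eta^{-1},\eta^{-1},\eta^{-1})$ is computed from
\begin{gather*}
\beta=K_{[12]}K_{[45]}K_{[14]}L_{[235]},\qquad v_{\mathrm s}=\diag(1,1,\eta,1,1)D_{[12]}D_{[45]},\\
v_{\mathrm t}=\diag(\eta^2,\eta,1,\eta,1)D_{[35]}.
\end{gather*}
Since $\det D=-\eta^{-2}$, we have $\det T=1$ and $\det X=-\eta^{-12}$.

The symmetric $3\times3$ matrix $M=\beta^{-1}v_{\mathrm t}^{-1}\beta$ for $n=x$ has the entries
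\begin{align*}
M_{11}&=2\kappa^3\eta^2+4\kappa^4\eta-2\kappa^6+\kappa^6\eta^{-1},&M_{22}&=-\kappa^4+2\kappa^2\eta^{-1},\\
M_{33}&=\kappa^4\eta^2-4\kappa^4\eta-4\kappa^5+2\kappa^5\eta^{-1},&M_{23}&=r(\kappa^3\eta+2\kappa^4+2\kappa^3\eta^{-1}).
\end{align*}
We have $\tr T=\eta M_{11}+\kappa\eta^{-2}M_{22}+2r\eta^{-1}M_{23}-\kappa M_{33}$. With $s=\eta+\eta^{-1}$, this gives
\begin{equation}\label{eq:trace}
\tr T+\kappa=\kappa^3(s-1)(2s-\kappa^2)(s+\sqrt5).
\end{equation}

Suppose that \eqref{eq:Z} holds. By Lemma \ref{lem:criterion} and $\det T=1$, the eigenvalues of $T$ are $1,\zeta,\bar\zeta$. So \eqref{eq:trace} vanishes. By (Z1) we have $\eta^{24}=1$, so $s$ is an algebraic integer in $[-2,2]$. Hence $s=1$.

Conversely, assume $\eta^2=\eta-1$. Then $T$ and $X$ are unitary and $\det X=-1$. Since $\det T=1$ and $\tr T=-\kappa$, the eigenvalues of $T$ are $1,\zeta,\bar\zeta$. Multiplying out the matrices above gives
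\[
T=\begin{pmatrix}
-1+2\kappa^3\eta&\sqrt2\kappa^4&\sqrt2r\kappa^3(1+\eta)\\
\sqrt2(\kappa^4\eta-\kappa^2)&-\kappa^4-\kappa^2\eta&-r(\kappa+2\kappa^3\eta)\\
-\sqrt2r\kappa^4\eta&-r(\kappa+2\kappa^3)&\sqrt5\kappa^3-\kappa^5\eta
\end{pmatrix},
\]
\[
S=\begin{pmatrix}
\kappa^5-2\kappa^2\eta&-\sqrt2\kappa^4(\sqrt5+\eta)&-2\sqrt2r\kappa^4\\
\sqrt2(\kappa^2-\kappa^5\eta)&-3\kappa^4+\kappa\eta&r(-3\kappa^3+2\kappa^4\eta)\\
\sqrt2r(2\kappa^3-\kappa^4\eta)&r(2\kappa^4-3\kappa^3+2\kappa^3\eta)&2\kappa^6+\kappa^4\eta
\end{pmatrix},
\]
and the diagonal entries of $P$ are $\kappa+\kappa^6$ and $-\kappa^6$. Using $\bar\eta=1-\eta$, one sees entry by entry that $S=T^*-\kappa T$, which is (Z3). By Lemma \ref{lem:unitary}, relation \eqref{eq:Z} holds. The graph has no nontrivial automorphism, so the two values of $\eta$ give inequivalent module categories.
\end{proof}

\section{The main theorem}\label{s:main}

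\begin{theorem}\label{thm:main}
Let $W$ be of type $H_3$ or $H_4$, and let $\cJ$ be a two-sided cell. Up to equivalence, the (graded) simple transitive $2$-representations of $\cS$ with apex $\cJ$ are as follows.
\begin{enumerate}[label=(\roman*)]
\item If $\cJ\neq\cJ_6$, there is exactly one, and it is a cell $2$-representation.
\item If $\cJ=\cJ_6$, there are exactly ten. For $\cH\subset\cJ_6$ with $24$ elements, the corresponding $2$-representations of $\cS_\cH$ have ranks
\[
24,\ 18,\ 14\qquad\text{and}\qquad24,\ 16,\ 12,\ 10,\ 8,\ 4,\ 2.
\]
The first three come from cell $2$-representations of $\cS$, and the other seven do not.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:reduction}, we have to classify the indecomposable module categories over $\cA_\cH$. Part (i) follows from Subsection \ref{ss:cells}, Lemma \ref{lem:fib} and Proposition \ref{prop:twisted}.

For (ii) we use Proposition \ref{prop:G} and classify the indecomposable module categories $\cM$ over $\cG=\cF\oplus\cF\theta$. The corresponding module category over $\cE$ consists of the $(\one\oplus\theta)$-modules in $\cM$. Its rank is
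\begin{equation}\label{eq:rank}
\#\{\text{free $\theta$-orbits of simple objects}\}+2\,\#\{\text{simple objects fixed by $\theta$}\}.
\end{equation}
By Propositions \ref{prop:graphs}, \ref{prop:ten} and \ref{prop:six}--\ref{prop:two}, the indecomposable module categories over $\cF$ are
\begin{equation}\label{eq:list}
\cN_{24},\quad\cN_{12},\quad\cN_{10},\quad\cN_{16},\ \cN'_{16},\quad\cN_8,\ \cN'_8,\quad\cN_4^\pm,\quad\cN_2^\pm,
\end{equation}
except that we have not yet shown that $\cN_{10}$ exists. Twisting by $\theta$ exchanges the colors $1$ and $3$. It fixes the first three entries. It exchanges the two members of each of the four pairs, since on a folded graph it replaces $V$ by $V^{-1}$ and hence $\eta$ by $\eta^{-1}$.

Suppose that $\cM$ is decomposable over $\cF$. Then it has two components, which are exchanged by $\theta$, and $\cM$ is the module category $\Ind\cN$ induced from either of them. These $\cM$ correspond bijectively to the $\theta$-orbits on \eqref{eq:list}. By \eqref{eq:rank}, they give $\cE$-module categories of ranks $24$, $12$, $10$, $16$, $8$, $4$ and $2$.

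Suppose instead that the restriction $\cN$ of $\cM$ to $\cF$ is indecomposable. Then $\cN$ is stable under twisting by $\theta$, so it is $\cN_{24}$, $\cN_{12}$ or $\cN_{10}$. Each of these has a unique lowest vertex, so it has no nontrivial autoequivalence by Corollary \ref{cor:gauge}. The action of $\theta$ is therefore unique up to isomorphism. The isomorphism between its square and the identity is unique up to a scalar, which can be removed by rescaling. So $\cN$ has at most one extension $\tilde\cN$ to $\cG$.

On the graph, $\theta$ acts by the unique symmetry which fixes the lowest vertex and exchanges the colors $1$ and $3$. This symmetry has $8$, $8$ and $6$ fixed vertices in the three cases. For $\Gamma_{10}$, its free orbits are $\{a,x'\}$ and $\{b,y\}$. By \eqref{eq:rank}, the extensions $\tilde\cN_{24}$, $\tilde\cN_{12}$ and $\tilde\cN_{10}$ give $\cE$-module categories of ranks $24$, $18$ and $14$.

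The first extension exists, since $\cF$ is a module category over $\cF\rtimes\Zt$. By Subsection \ref{ss:cells}, $\cE$ has indecomposable module categories of ranks $18$ and $14$. These ranks occur nowhere else in our list, so $\tilde\cN_{12}$ and $\tilde\cN_{10}$ exist. In particular, $\cN_{10}$ exists. We have found exactly ten module categories.

Finally, a cell $2$-representation with apex $\cJ_6$ gives a $2$-representation of $\cS_\cH$ of rank $24$, $18$ or $14$. Its endomorphisms form the asymptotic category of a diagonal $\cH$-cell \cite[Subsection 6.3]{MMMTZ}, which has rank at most $24$. The endomorphisms of $\Ind\cN_{24}=\cG$ form a category of rank $48$. So the cell $2$-representations correspond precisely to the three extensions.
\end{proof}

\begin{corollary}
The category $\cF$ has exactly the eleven indecomposable module categories \eqref{eq:list}.\qed
\end{corollary}

\begin{corollary}
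The $2$-category $\cS$ has $7$ equivalence classes of (graded) simple transitive $2$-representations in type $H_3$, and $22$ in type $H_4$.
\end{corollary}

\begin{proof}
There are $7$ two-sided cells in type $H_3$ and $13$ in type $H_4$.
\end{proof}

\section{Classification results}

The tables below supply the cases left open in \cite[Section 8]{MMMTZ}, with the same numbering of the cells. In the row for $\cA_\cH$, the entry $\mathrm{V}$ stands for vector spaces, $\mathrm{Fib}$ for a category with Fibonacci fusion rules, and $\varsigma$ for $\Zt$-graded vector spaces with the nontrivial associator. The last row gives the number of equivalence classes with the given apex.

\subsection*{Type $H_3$}
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c||c|c|c|c|c|c|c}
\text{cell}&0&1&2&3&2'&1'&0'\\ \hline
\ba&0&1&2&3&5&6&15\\ \hline
\cA_\cH&\mathrm{V}&\mathrm{Fib}&\mathrm{V}&\varsigma&\mathrm{V}&\mathrm{Fib}&\mathrm{V}\\ \hline
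\#&1&1&1&1&1&1&1
\end{array}
\]

\subsection*{Type $H_4$}
\[
\renewcommand{\arraystretch}{1.2}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c||c|c|c|c|c|c|c|c|c|c|c|c|c}
\text{cell}&0&1&2&3&4&5&6&5'&4'&3'&2'&1'&0'\\ \hline
\ba&0&1&2&3&4&5&6&15&16&18&22&31&60\\ \hline
\cA_\cH&\mathrm{V}&\mathrm{Fib}&\mathrm{Fib}&\varsigma&\mathrm{V}&\mathrm{V}&\cF^{\Zt}&\mathrm{V}&\mathrm{V}&\varsigma&\mathrm{Fib}&\mathrm{Fib}&\mathrm{V}\\ \hline
\#&1&1&1&1&1&1&10&1&1&1&1&1&1
\end{array}
\]

\subsection*{The middle cell}
For the cell $6$ we take $\cH$ with $24$ elements. The ten classes correspond to the following module categories over $\cF\rtimes\Zt$, where the rank is that of the $2$-representation of $\cS_\cH$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
\text{module category}&\text{rank}&\text{cell}&\text{underlying $\cF$-module category $\cN$}\\ \hline
\tilde\cN_{24}&24&\text{yes}&\text{regular}\\
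\tilde\cN_{12}&18&\text{yes}&\text{induced from the $\{1,3\}$-digon}\\
\tilde\cN_{10}&14&\text{yes}&\text{graph $\Gamma_{10}$}\\ \hline
\Ind\cN_{24}&24&\text{no}&\text{regular}\\
\Ind\cN_{16}&16&\text{no}&\text{induced from the $\{1,2\}$-zigzag}\\
\Ind\cN_{12}&12&\text{no}&\text{induced from the $\{1,3\}$-digon}\\
\Ind\cN_{10}&10&\text{no}&\text{graph $\Gamma_{10}$}\\
\Ind\cN_{8}&8&\text{no}&\text{induced from the $\{1,2\}$-digon}\\
\Ind\cN_4^+&4&\text{no}&\text{graph $\Gamma_4$, $\eta=e^{\pi i/3}$}\\
\Ind\cN_2^+&2&\text{no}&\text{graph $\Gamma_2$, $\eta=e^{\pi i/3}$}
\end{array}
\]

\end{document}
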